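\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddc}{\mathrm{dd}^{c}}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathscr X}
\newcommand{\W}{\mathscr W}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\title[Uniform Green packing by moment matching]{Uniform Green packing on compact Riemann surfaces by local moment matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

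\begin{document}

\begin{abstract}
Fix a compact Riemann surface and a smooth area form of total mass one.
Hedenmalm and Xie showed that, for each $N$, one can place $N$ points on the
surface so that their Green potential stays below a constant independent
of $N$. Their two proofs rest on quantitative transversality and on spectral
designs.

We give a short elementary proof. The surface is cut into small cells whose
areas are multiples of $1/N$. Each cell is replaced by points on an ellipse
that have the same mean and covariance, and the error is estimated by
Taylor's formula. The points can also be chosen separated at the scale
$N^{-1/2}$, and then the potential obeys a two-sided estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background and motivation}

A monic polynomial with zeros $w_1,\ldots,w_N$ has logarithmic modulus
$\sum_j\log|z-w_j|$, so keeping it small against a weight is a matter of
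placing $N$ unit charges well. On a compact Riemann surface the potential of
a unit charge is the Green kernel, which has mean zero. The packing problem
asks for $N$ charges whose total potential exceeds its mean by at most a
constant, however large $N$ is.

Etayo, Hedenmalm, and Ortega-Cerd\`a \cite{EHO} met this problem, in an
integrated form, while studying Bombieri-type inequalities. They settled it
for the round sphere, using the polynomials of \cite{BEMO}, and for flat
tori. The general case was left open in \cite[Section~2.2]{EHO} and was
solved by Hedenmalm and Xie \cite{HX} in two ways. One proof takes the zeros
of holomorphic sections that are uniformly transverse in the sense of
Donaldson \cite{Donaldson}. The other takes the optimal spectral designs of
Gariboldi and Gigante \cite{GG}, extracts a counting estimate from their
construction, and applies a localization theorem for spectral multipliers.

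None of these tools is needed. Once the surface has been cut into small
cells, the points are given by an explicit formula, one cell at a time.

\subsection{Setting and conventions}

Throughout, $\X$ is a compact connected Riemann surface and $\sigma$ is a
smooth positive area form with $\sigma(\X)=1$. Distances, open balls
$B(z,t)$, and exponential maps $\exp_p$ refer to the conformal metric with
area form $\sigma$. Each tangent plane is identified isometrically with
$\R^2$. The letters $c,C$ denote positive constants that depend only on
$(\X,\sigma)$ and may change from line to line. By compactness,
\begin{equation}\label{eq:area}
 \sigma(B(z,t))\geq c_0t^2\quad(0<t\leq1),
 \qquad
 \sigma(B(z,t))\leq Ct^2\quad(t>0),
\end{equation}
for some $c_0>0$.

With $\ddc=\frac{\imag}{\pi}\partial\bar\partial$, the Green kernel
$U=U_{\X}$ is determined by
\begin{equation}\label{eq:green}
 U(z,w)=U(w,z),\qquad \ddc_zU(z,w)=\delta_w-\sigma,\qquad
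 \int_{\X}U(z,w)\,\diff\sigma(w)=0.
\end{equation}
We use its classical local description \cite[Chapter~II]{Lang}: $U$ is smooth
off the diagonal, and in a holomorphic coordinate $U(z,w)-\log|z-w|$ extends
across the diagonal as a smooth function of $(z,w)$. We put
$U(z,z)=-\infty$. The derivatives of $\log|z-w|$ of order $n\geq1$ are
$O(|z-w|^{-n})$, so compactness and the chain rule give, off the diagonal,
\begin{align}
 |U(z,w)-\log\dist(z,w)|&\leq C,\label{eq:size}\\
 |\nabla_x^3\,U(z,\exp_px)|&\leq C\dist(z,\exp_px)^{-3}
 \qquad(p\in\X,\ |x|\leq1).\label{eq:third}
\end{align}
Here $\nabla_x^3$ stands for the third-order partial derivatives in
$x\in\R^2$. These two bounds and the vanishing mean are all that we shall
use about $U$.

\subsection{Statement of the main result}

For $\W=(w_1,\ldots,w_N)\in\X^N$ and $\beta>0$, put
\[
 V_{\W}(z):=\sum_{j=1}^NU(z,w_j),
 \qquad
 \Theta_{N,\beta}(\X):=\inf_{\W\in\X^N}\int_{\X}\e^{\beta V_{\W}}\,\diff\sigma.
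\]
The result to be proved is \cite[Theorem~1.4.1]{HX}.

\begin{theorem}[Hedenmalm--Xie]\label{thm:main}
There is a finite constant $C_{\X,\sigma}$ with the following property. For
every integer $N\geq1$, some $\W_N\in\X^N$ satisfies
\[
 \sup_{z\in\X}V_{\W_N}(z)\leq C_{\X,\sigma}.
\]
In particular, $1\leq\Theta_{N,\beta}(\X)\leq\exp(\beta C_{\X,\sigma})$ for
all $N\geq1$ and $\beta>0$.
\end{theorem}

\subsection{The construction}

Because $U(z,\cdot)$ has mean zero, $V_{\W}(z)$ is a quadrature error: it is
the change in the integral of $U(z,\cdot)$ when $N\sigma$ is replaced by $N$
unit masses. We make this replacement separately in cells of size
$r\asymp N^{-1/2}$, by a rule that is exact for quadratic polynomials. A cell
at distance $\delta\gg r$ from $z$ then contributes $O(r^3/\delta^3)$, and
cubic decay is summable in dimension two. For the cells next to $z$, the
singularities at the nodes have the favorable sign.

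\subsection{Relation to earlier work}

The scheme just described is the atomization method of planar potential
theory, and we claim no novelty for it. Yulmukhametov \cite{Yul}
approximated subharmonic functions by cutting the Riesz measure into pieces
of integer mass. Pieces of mass two, replaced by two points with the same
first two complex moments, appear in the work of Lyubarskii and Malinnikova
\cite{LM}; the idea of using mass two is credited to Grishin (see
\cite[Section~2.1]{Chy}). The closest planar results are the multiplier
theorems of Ortega-Cerd\`a \cite{OC} and of Marco, Massaneda, and
Ortega-Cerd\`a \cite{MMO}, which match higher moments and give two-sided
estimates like the one in Section~\ref{sec:geometry}.

The two ingredients of our construction also have precedents. The proof of
Lemma~\ref{lem:cells} is a shortened form of the spanning-tree argument of
Feige and Schechtman \cite[Lemma~21]{FS}, which Gigante and Leopardi
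\cite{GL} extended to metric measure spaces. Lemma~\ref{lem:ellipse} is an
equal-weight cubature formula of degree two, of the kind studied by Stroud
\cite{Stroud}.

The contribution of this note is to show that atomization proves
Theorem~\ref{thm:main} directly. Two choices keep the argument short.
Matching real moments makes harmonicity of the kernel irrelevant, so we can
work in normal coordinates. Allowing any number $k\geq3$ of points in a cell
produces exactly $N$ points, with no divisibility condition.

\subsection{Organization}

The points are defined in Section~\ref{sec:construction}, and
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:geometry} is a supplement on the geometry of the points and
plays no part in that proof.

\section{Construction of the configurations}\label{sec:construction}

\subsection{Cells of integer mass}

We first divide $\X$ into small sets, each of which accounts for a whole
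number of points. Their shapes do not matter.

\begin{lemma}\label{lem:cells}
There is a constant $A$ such that, for all large $N$ and with
$r:=AN^{-1/2}$, the surface has a finite partition into Borel sets
$E_i\subset B(p_i,r)$ for which every $k_i:=N\sigma(E_i)$ is an integer and
$k_i\geq3$.
\end{lemma}

\begin{proof}
Define $\epsilon>0$ by $c_0\epsilon^2=3/N$. For large $N$, every ball of
radius $\epsilon$ has area at least $3/N$, by \eqref{eq:area}. Choose a
maximal family of disjoint balls $B_i=B(p_i,\epsilon)$, $1\leq i\leq M$. The
balls $2B_i:=B(p_i,2\epsilon)$ cover $\X$, so there is a Borel partition of
$\X$ into sets $E_i$ with $B_i\subset E_i\subset2B_i$. As $\X$ is connected,
we may number the balls so that for each $i\geq2$ there is an index $i'<i$
with $2B_i\cap2B_{i'}\neq\emptyset$.

For $i=M,M-1,\ldots,2$ in turn, round $N\sigma(E_i)$ down to an integer by
moving a subset of $B_i$, of area less than $1/N$, from $E_i$ to $E_{i'}$.
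Before this step $E_i$ has only gained points, so it contains $B_i$. Hence
the step is possible, since $\sigma$ has no atoms, and the integer obtained
is at least $3$. Later steps leave $E_i$ unchanged. At the end,
$N\sigma(E_1)$ is an integer because $\sigma(\X)=1$, and it is at least $3$
because $E_1\supset B_1$. A cell $E_i$ receives points only from balls $B_l$
with $\dist(p_i,p_l)<4\epsilon$, so we may take $r=5\epsilon$.
\end{proof}

\subsection{Points on an ellipse}

The next lemma supplies the points that replace one cell.

\begin{lemma}\label{lem:ellipse}
Let $\mu$ be a probability measure on the disk $|x|<r$ in $\R^2$, and let
$k\geq3$ be an integer. There are points $x_1,\ldots,x_k$ in the disk
$|x|<2r$ such that
\[
 \sum_{j=1}^kP(x_j)=k\int P\,\diff\mu
\]
for every polynomial $P$ on $\R^2$ of degree at most two.
\end{lemma}

\begin{proof}
Let $m=\int x\,\diff\mu$ and $S=\int(x-m)(x-m)^{\mathsf T}\diff\mu$ be the
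mean and the covariance matrix of $\mu$. Fix any angle $\theta$, and set
\begin{equation}\label{eq:nodes}
 x_j:=m+(2S)^{1/2}v_j,\qquad
 v_j:=(\cos\theta_j,\sin\theta_j)^{\mathsf T},\qquad
 \theta_j:=\theta+2\pi j/k.
\end{equation}
Since $k\geq3$, we have
$\sum_j\e^{\imag\theta_j}=\sum_j\e^{2\imag\theta_j}=0$. Equivalently,
$\sum_jv_j=0$ and $\frac1k\sum_jv_jv_j^{\mathsf T}=\frac12I$. Thus
$\frac1k\sum_j\delta_{x_j}$ also has mean $m$ and covariance $S$, which is
the required identity. Finally, $|m|^2+\tr S=\int|x|^2\diff\mu\leq r^2$, so
$|x_j|\leq|m|+\sqrt{2\tr S}\leq\sqrt3\,r$ by Cauchy--Schwarz.
\end{proof}

\subsection{The configuration}\label{subsec:configuration}

Let $N$ be so large that Lemma~\ref{lem:cells} applies and $2r$ is less than
both $1$ and the injectivity radius. For each cell, let $\mu_i$ be the
probability measure $\sigma|_{E_i}/\sigma(E_i)$, written in the normal
coordinate $x=\exp_{p_i}^{-1}(w)$. Lemma~\ref{lem:ellipse}, applied to
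$\mu_i$ and $k_i$, gives points $x_{ij}$. The configuration $\W_N$ consists
of the nodes
\[
 w_{ij}:=\exp_{p_i}(x_{ij})\in B(p_i,2r),\qquad 1\leq j\leq k_i.
\]
Their number is $\sum_ik_i=N$.

\section{Proof of uniform Green packing}\label{sec:proof}

\subsection{The error from one cell}

Replacing $E_i$ by its nodes changes the potential by
\[
 R_i(z):=\sum_{j=1}^{k_i}U(z,w_{ij})-N\int_{E_i}U(z,w)\,\diff\sigma(w).
\]
A single majorant covers both the distant cells and the nearby ones.

\begin{lemma}\label{lem:error}
Let $K(t):=\min\{t^{-1},t^{-3}\}$. For every $i$ and every $z\in\X$,
\begin{equation}\label{eq:error}
 R_i(z)\leq CN\int_{E_i}K\Bigl(\frac{\dist(z,w)}{r}\Bigr)\,\diff\sigma(w).
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta=\dist(z,p_i)$, and suppose first that $\delta\geq4r$. Then
$\delta/2\leq\dist(z,w)\leq3\delta/2$ for $w\in B(p_i,2r)$. By
\eqref{eq:third}, on the disk $|x|<2r$ the function
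$u(x)=U(z,\exp_{p_i}x)$ differs from its quadratic Taylor polynomial at $0$
by at most $C(r/\delta)^3$. The nodes integrate that polynomial exactly, so
\[
 |R_i(z)|=\Bigl|\sum_{j=1}^{k_i}u(x_{ij})-k_i\int u\,\diff\mu_i\Bigr|
 \leq Ck_i(r/\delta)^3.
\]
This gives \eqref{eq:error}, because $k_i=N\sigma(E_i)$ and
$K(\dist(z,w)/r)\geq(2r/(3\delta))^3$ on $E_i$.

Now suppose that $\delta<4r$. Then $E_i$ and its nodes lie in $B(z,6r)$. For
$w\in E_i\setminus\{z\}$ and $t=\dist(z,w)/r\in(0,6)$, estimate
\eqref{eq:size} yields
\[
 U(z,w_{ij})-U(z,w)\leq C+\log(6/t)\leq CK(t).
\]
Averaging over $j$ and integrating over $E_i$ against $N\sigma$ gives
\eqref{eq:error}.
\end{proof}

\subsection{Summation over the cells}

The majorants add up to one integral over the surface.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $N$, take $\W_N$ from Subsection~\ref{subsec:configuration}. The
vanishing mean in \eqref{eq:green} gives $V_{\W_N}=\sum_iR_i$. Since
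$K(s)=\int_s^\infty|K'(t)|\,\diff t$, Fubini's theorem and \eqref{eq:area}
show that
\begin{equation}\label{eq:integral}
 \int_{\X}K\Bigl(\frac{\dist(z,w)}{r}\Bigr)\,\diff\sigma(w)
 =\int_0^\infty|K'(t)|\,\sigma(B(z,rt))\,\diff t
 \leq Cr^2\int_0^\infty t^2|K'(t)|\,\diff t=4Cr^2.
\end{equation}
Summing \eqref{eq:error} over $i$, we obtain $V_{\W_N}(z)\leq CNr^2=CA^2$
for all $z\in\X$.

For the finitely many remaining $N$, any $N$ distinct points will do after
the constant is increased, since $U$ is bounded above by \eqref{eq:size}.
The upper bound for $\Theta_{N,\beta}(\X)$ follows by exponentiating. The
lower bound is Jensen's inequality, as $\int_{\X}V_{\W}\,\diff\sigma=0$ for
every $\W$.
\end{proof}

\section{Geometry of the configurations}\label{sec:geometry}

\subsection{Transport, separation, and a two-sided estimate}

The constructions in \cite{HX} carry additional information: separation and
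a two-sided estimate for the holomorphic one, and transport bounds for the
spectral one \cite[Theorem~1.6.1 and Proposition~6.1.2]{HX}. The free angle
in \eqref{eq:nodes} lets us obtain these properties for a single
configuration. Put $\nu_N:=N^{-1}\sum_{i,j}\delta_{w_{ij}}$. Recall that
$W_\infty(\nu_N,\sigma)$ is the infimum of those $t$ for which some coupling
of the two measures is concentrated on pairs at distance at most $t$.

\begin{proposition}\label{prop:geometry}
For all large $N$, with $r=AN^{-1/2}$, the angle $\theta$ in each cell can
be chosen so that:
\begin{enumerate}
\item[\rm(i)] $\dist(z,\W_N)\leq3r$ for all $z\in\X$, and
$W_\infty(\nu_N,\sigma)\leq3r$;
\item[\rm(ii)] any two of the $N$ nodes are at distance at least $\eta r$,
where $\eta\in(0,1)$ depends only on $(\X,\sigma)$;
\item[\rm(iii)]
$\bigl|V_{\W_N}(z)-\log\bigl(\dist(z,\W_N)/r\bigr)\bigr|\leq C$ whenever $z$
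is not a node.
\end{enumerate}
\end{proposition}

\begin{proof}
Every point of $E_i$ is within $3r$ of every node $w_{ij}$. Sharing the mass
of each cell equally among its nodes therefore proves (i). For the same
reason, the nodes in a ball $B(z,6r)$ come from cells contained in
$B(z,9r)$, so there are at most $N\sigma(B(z,9r))\leq C$ of them, whatever
the angles. In particular, $k_i\leq C$.

For (ii), note that $\mu_i$ has density at most $CN\leq Cr^{-2}$ and lives
on a disk of radius $r$. If $c$ is small, every strip of width $cr$ thus has
$\mu_i$-mass at most $1/2$. Hence the variance of $\mu_i$ is at least a
constant times $r^2$ in every direction. The maps $\exp_{p_i}$ are uniformly
bi-Lipschitz on $|x|<2r$ for large $N$. It follows that, with $m_i,S_i$ the
mean and covariance of $\mu_i$, the curve
$\gamma_i(\theta)=\exp_{p_i}\bigl(m_i+(2S_i)^{1/2}(\cos\theta,\sin\theta)^{\mathsf T}\bigr)$
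satisfies
\[
 \dist(\gamma_i(\theta),\gamma_i(\theta'))
 \geq cr\,|\e^{\imag\theta}-\e^{\imag\theta'}|.
\]
As $k_i\leq C$, the nodes $\gamma_i(\theta+2\pi j/k_i)$ of one cell are
separated by a constant times $r$. Moreover, the angles $\theta\in[0,2\pi)$
that bring one of them within $\eta r$ of a given point form a set of length
at most $C\eta$. Now choose the angles one cell after another. At the $i$th
step only the earlier nodes in $B(p_i,3r)$ matter, and their number is
bounded. The excluded angles therefore have total length at most $C\eta$,
which is less than $2\pi$ for a small fixed $\eta$.

For (iii), the proof of Lemma~\ref{lem:error} bounds $|R_i(z)|$ when
$\dist(z,p_i)\geq4r$, so these cells contribute $O(1)$ in total by
\eqref{eq:integral}. In the other cells replace $U$ by $U-\log r$, which
does not change $R_i$. There $|U(z,w)-\log r|\leq CK(\dist(z,w)/r)$, so the
integral terms again add up to $O(1)$. What remains is a bounded number of
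terms $\log(\dist(z,w_{ij})/r)+O(1)$ with $\dist(z,w_{ij})<6r$. If
$\dist(z,\W_N)\geq\eta r/2$, all of them are bounded, and so is
$\log(\dist(z,\W_N)/r)$ by (i). Otherwise the node nearest to $z$ supplies
one of these terms, and the others are bounded by (ii).
\end{proof}

\begin{remark}
Two features of the constructions in \cite{HX} are not reproduced here. Our
divisors need not lie in a prescribed linear system, and our nodes need not
integrate Laplace eigenfunctions exactly. Neither property is part of
Theorem~\ref{thm:main}.
\end{remark}

\end{document}
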